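\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fr}{\mathrm{Fr}}

\title{Sharp incidence bounds over general finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones proved that $n$ points and $n$ lines over a finite field have $O(n^{3/2-1/12838})$ incidences when the points form a `strong antifield'. Under the same hypothesis we prove the bound $O(n^{7/5})$ and show that it is best possible. More generally, with no hypothesis on the points, we express the number of incidences as a sum of contributions from subplanes, up to an error $O(n^{7/5})$ that is uniform in the field. Over $\F_{p^2}$ the error is $O(n^{4/3})$. The method also gives the Szemer\'edi--Trotter theorem over $\F_q(t)$ and $\F_q((t))$, with the optimal dependence on $q$.
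\end{abstract}

\section*{Preliminary notation}
\begin{itemize}
\item $F$ is a field of characteristic $p>0$, and $K$ is its algebraic closure.
\item $f\ll g$, $g\gg f$ and $f=O(g)$ mean that $|f|$ is at most an absolute constant times $g$. These constants never depend on $F$ or $p$. We fix $C=10^6$.
\item Subscripts that are variables, as in $H_u$, denote partial derivatives.
\end{itemize}

\section{Introduction}

\subsection{Incidences}
For a set $P$ of $m$ points and a set $L$ of $n$ lines in the plane over $F$, let $I(P,L)$ count the pairs $(\pi,\ell)\in P\times L$ with $\pi\in\ell$. When $m=n$, the Cauchy--Schwarz inequality gives $I(P,L)\ll n^{3/2}$, and the plane over a finite subfield attains this. We determine how far below $n^{3/2}$ such planes remain the only source of incidences.

\subsection{Known bounds}
Over $\mathbb R$, Szemer\'edi and Trotter \cite{ST} proved that $I(P,L)\ll (mn)^{2/3}+m+n$. Over prime fields the first power saving is due to Bourgain, Katz and Tao \cite{BKT}. Stevens and de Zeeuw \cite{SdZ} later obtained $O(n^{22/15})$ for $m=n\ll p^{15/11}$. Recently Lewko \cite{Lewko} proved that
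\begin{equation}\label{eq:lewko}
I(P,L)\ll (mn)^{2/3}+m+n+\frac{mn}{p}
\end{equation}
in every field of characteristic $p$, and Miao and Xie \cite{MX} independently found a similar estimate. For $m=n$ this is sharp over $\F_p$. Over an extension field it gives no saving once $n\ge p^2$.

For large sets there is the eigenvalue bound of Haemers \cite{Haemers} and Vinh \cite{Vinh}: any points $P$ and lines $L$ of a projective plane of order $q$ satisfy
\begin{equation}\label{eq:vinh}
I(P,L)=\frac{|P||L|}{q}+O\big((q|P||L|)^{1/2}\big).
\end{equation}

\subsection{Bounds over general finite fields}
A bound that is uniform in the characteristic must take account of subfields. Jones \cite{Jones} did so with the following condition.

\begin{definition}[Jones]
Let $F$ be finite, let $P\subseteq F\times F$, and let $A$ be the set of $x$-coordinates of $P$. Then $P$ is a \textbf{$(2,\lambda)$-strong-antifield} if, for every subfield $G$,
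\begin{enumerate}
\item $|A\cap(aG+b)|\le\max\{\lambda,|G|^{1/2}\}$ for all $a,b\in F$, and
\item if $|G|\ge\lambda$, then $A$ meets fewer than $\max\{\lambda,|G|^{1/2}\}/2$ translates of $G$.
\end{enumerate}
\end{definition}

He proved that $I(P,L)\ll n^{3/2-1/12838}$ for such $P$ when $m=n$ and $\lambda=\gamma n^{2560/6419}$, where $\gamma$ is an absolute constant. He also raised the problem of finding a condition on $P$ that is necessary as well as sufficient. For Cartesian products $A\times A$ satisfying a subfield condition, with $n\le|F|$, Mohammadi \cite{Moh} obtained the exponent $3/2-1/624$. A structural statement with unspecified exponents appears in the appendix to \cite{Lewko13}. All three results come from sum-product methods.

\subsection{Results}
Our first result gives the correct exponent in Jones's theorem.

\begin{theorem}\label{thm:anti}
Let $F$ be finite, let $|P|=|L|=n$, and let $P$ be a $(2,\lambda)$-strong-antifield. Then
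\[I(P,L)\ll n^{7/5}+\lambda n.\]
If $n\le p^3$ or $F=\F_{p^2}$, then $I(P,L)\ll n^{4/3}+\lambda n$.
\end{theorem}

Since $2560/6419<2/5$, Jones's hypothesis gives $I(P,L)\ll n^{7/5}=n^{3/2-1/10}$. Proposition \ref{prop:sharp} below shows that this is optimal. In particular the Szemer\'edi--Trotter exponent $4/3$ fails under that hypothesis.

Theorem \ref{thm:anti} follows from a formula that holds for all point sets. For a finite subfield $G$ of $F$, possibly $F$ itself, a \textbf{subplane} of order $|G|$ is an image of $\PP^2(G)$ under $\mathrm{PGL}_3(F)$. Its lines are the lines joining two of its points. This notion is self-dual. Similarly, a \textbf{$G$-subline} is an image of $\PP^1(G)$ under $\mathrm{PGL}_2(F)$.

\begin{theorem}\label{thm:main}
Let $P$ be a set of $m$ points and $L$ a set of $n$ lines in $\PP^2(F)$. There are subplanes $\Pi_i$ (possibly none) of orders $q_i\le(mn)^{1/3}$, pairwise disjoint sets $P_i\subseteq P$ of points of $\Pi_i$, and pairwise disjoint sets $L_i\subseteq L$ of lines of $\Pi_i$, such that
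\[I(P,L)=\sum_i\frac{|P_i||L_i|}{q_i}+O(E),\qquad E=m^{3/5}n^{4/5}+m^{4/5}n^{3/5}+m+n.\]
If $mn\le p^6$ or $F=\F_{p^2}$, the same holds with $E=(mn)^{2/3}+m+n$.
\end{theorem}

This gives a necessary and sufficient condition of the kind Jones asked for. For $|P|=n$, let $\sigma(P)$ be the maximum of $\sum_i|P_i|n_i/q_i$. Here the $P_i$ are disjoint subsets of $P$, each $P_i$ lies in a subplane of order $q_i\le n^{2/3}$, and the integers $0\le n_i\le q_i^2+q_i+1$ have sum at most $n$.

\begin{corollary}\label{cor:iff}
If $|P|=n$ then $\max_{|L|\le n}I(P,L)=\sigma(P)+O(n^{7/5})$. So for $\epsilon\le1/10$, the bound $I(P,L)\ll n^{3/2-\epsilon}$ holds for all such $L$ if and only if $\sigma(P)\ll n^{3/2-\epsilon}$.
\end{corollary}

We also obtain the sum-product exponent $9/8$ in general finite fields. Li and Roche-Newton \cite{LRN} obtained $12/11$, up to logarithms, assuming $|A\cap cG|\le|G|^{1/2}$ for all $c$ and all subfields $G$.

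\begin{corollary}\label{cor:sp}
Let $A\subseteq F\setminus\{0\}$ be finite. Suppose that $|A\cap cG|\le|A|^{3/4}$ for all $c\in F$ and all subfields $G$ with $|G|\le|A|^{5/4}$. Then $|A+A||A\cdot A|\gg|A|^{9/4}$.
\end{corollary}

For valued fields with finite residue field, Bays and Martin \cite{BM} proved a power saving. Tartarotti \cite{Tar} proved the bound $m^{8/9}n^{5/9}+m+n$, up to a constant depending on the residue field. We obtain the sharp bound.

\begin{theorem}\label{thm:val}
Suppose that $F$ has a nontrivial valuation whose residue field has finite order $\kappa$, as do $\F_\kappa(t)$ and $\F_\kappa((t))$. Then any $m$ points and $n$ lines satisfy
\[I(P,L)\ll\kappa^{1/3}(mn)^{2/3}+m+n.\]
\end{theorem}

Before the proofs we give the matching constructions. They are versions of Elekes's standard grid example, with polynomials in place of integers.

\begin{proposition}[Constructions]\label{prop:sharp}\leavevmode
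\begin{enumerate}
\item For every prime power $\kappa$ there are arbitrarily large configurations over $\F_\kappa(t)$ with $m=n$ and $I(P,L)=\kappa^{1/3}(mn)^{2/3}$.
\item For $n\ge32$ and $2n^{1/5}\le\lambda\le n^{1/2}$ there are a finite field, a $(2,\lambda)$-strong-antifield $P$ and a set $L$ with $|P|=|L|=n$ and $I(P,L)\gg n^{7/5}+\lambda n$.
\item The first error term in Theorem \ref{thm:main} is attained for $(m,n)=(p^5,p^5)$ and $(p^3,p^4)$. The range $mn\le p^6$ for the second cannot be enlarged by an unbounded factor.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V_i$ be the set of polynomials in $\F_\kappa[t]$ of degree less than $i$. Put
\[P=V_i\times V_{i+j-1},\qquad L=\{y=ax+b:a\in V_j,\ b\in V_{i+j-1}\}.\]
Then $m=\kappa^{2i+j-1}$ and $n=\kappa^{i+2j-1}$. Each line contains $\kappa^i$ points, so $I(P,L)=\kappa^{1/3}(mn)^{2/3}$. Taking $i=j$ proves part 1.

Now take $\kappa=p$ and $i,j\le2$, and let $t$ generate $F=\F_{p^N}$, where $N$ is a sufficiently large prime. The counts are unchanged. The only subfields are $\F_p$ and $F$, so if $p<\lambda$ and $|F|>4n^2$ then every set of $n$ points is a $(2,\lambda)$-strong-antifield. Choosing $n^{1/5}/2\le p\le n^{1/5}$ and $i=j=2$ gives $p^5$ points, $p^5$ lines and $p^7\gg n^{7/5}$ incidences. Choosing $\lambda/4\le p\le\lambda/2$ and $\lfloor n/p^2\rfloor$ disjoint vertical translates of the case $i=j=1$ gives $\gg\lambda n$ incidences. Padding the better example with arbitrary points and lines proves part 2.

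In these fields every subplane in Theorem \ref{thm:main} has order $p$, so the main term is at most $2pm$. For $i=j=2$ this is $2p^6$, while $I(P,L)=p^7\gg E$. For $(i,j)=(1,2)$ it is $2p^4$, while $I(P,L)=p^5\gg E$. If we keep only $hp^3$ lines in the latter case, where $1\le h\le p$, then $mn=hp^6$ and $I(P,L)=hp^4=h^{1/3}(mn)^{2/3}$. This proves part 3.
\end{proof}

We do not determine the optimal bound in Theorem \ref{thm:anti} for all finite fields when $\lambda$ is much smaller than $n^{1/5}$. Theorem \ref{thm:val} suggests that it is $\lambda^{1/3}n^{4/3}$.

\section{Structure for proving Theorems \ref{thm:anti} and \ref{thm:main}}

The proof has two components. We state them here and deduce the theorems from them. Both concern configurations that exceed the Szemer\'edi--Trotter bound, in the following sense.

\begin{definition}
Let $n,r$ be positive reals. A pair $(P,L)$ is \textbf{$(m,n,r)$-rich} if $|P|=m$, $|L|\le n$, every point of $P$ lies on at least $r$ lines of $L$, and each of
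\[r,\qquad s=\frac{mr}{n},\qquad \Lambda=\frac{r^2s}{n}=\frac{mr^3}{n^2}\]
is at least $C$.
\end{definition}

\subsection{The first component: A Frobenius relation of low degree}
We start from Lewko's interpolation and multiplicity argument \cite{Lewko}. He keeps the degree below $p$, which excludes inseparable factors. We allow larger degrees, isolate one inseparable factor, and show that it has very low degree in suitable variables.

After a projective transformation over $K$, we may assume that $P\subset K^2$ and that every line of $L$ has the form $y=ax+b$. The \textbf{bidegree} of $R\in K[u,v,z,w]$ is the pair of its total degrees in $(u,v)$ and in $(z,w)$. Given a power $q$ of $p$, say that $R$ \textbf{carries}
\begin{itemize}
\item the point $(x,y)$ if $R(x^q,y^q,z,y-zx)=0$ in $K[z]$;
\item the line $y=ax+b$ if $R(u,a^qu+b^q,a,b)=0$ in $K[u]$.
\end{itemize}
For an incident point and line, either condition implies $R(x^q,y^q,a,b)=0$. So if $R$ has bidegree at most $(k,e)$, counting roots gives
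\begin{equation}\label{eq:transfer}
\begin{gathered}
\text{if $R$ carries more than $k$ points of a line, it carries the line;}\\
\text{if $R$ carries more than $e$ lines through a point, it carries the point.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:frob}
Let $(P,L)$ be $(m,n,r)$-rich, in coordinates as above. There are a power $q$ of $p$, an irreducible $H\in K[u,v,z,w]$ of bidegree $(k,e)$ with $(H_u,H_v)\ne(0,0)$, and sets $P_0\subseteq P$, $L_0\subseteq L$ with the following properties.
\begin{enumerate}
\item We have
\[\frac r4\le q\le\frac{4n}r,\qquad 1\le k\le\frac{4n}{rq}\le\frac{16s}\Lambda,\qquad 1\le e\le\frac{64r}\Lambda<q.\]
\item $H$ carries every member of $P_0$ and $L_0$. Moreover $|P_0|\ge qs/16\ge rs/64$, and every point of $P_0$ lies on at least $r/2$ lines of $L_0$.
\item If $R$ has bidegree at most $(s/100,r/5)$ and $H\nmid R$, then $R$ carries at most a quarter of the points of $P_0$.
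\end{enumerate}
\end{proposition}

\subsection{The second component: From the relation to a subplane}
The plane over $\F_q$ is carried by $v-zu-w$. When the degrees of $H$ are small enough, part 3 above forces $H$ to be essentially of this form.

\begin{proposition}\label{prop:sub}
Let $(P,L)$ be $(m,n,r)$-rich in $\PP^2(F)$, and suppose that
\[\text{(a)}\quad\Lambda^2\ge C\max\{r,s\}\qquad\text{or}\qquad\text{(b)}\quad 4n/r<p^2.\]
Then some subplane of order at most $4n/r$ contains at least $rs/64$ points of $P$ and at least $rs/64$ lines of $L$.
\end{proposition}

\subsection{Deducing the results from the propositions}

\begin{lemma}\label{lem:prune}
Let $|P|\le m$, $|L|\le n$ and $I(P,L)\ge2T$, where $T\ge C((mn)^{2/3}+m+n)$.
\begin{enumerate}
\item Possibly after dualising and exchanging $m$ with $n$, there is an $(\alpha m,\alpha n,T/m)$-rich subconfiguration for some $0<\alpha\le1$. It has $s=T/n$ and $\Lambda\ge T^3/(mn)^2$.
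\item If also $T\ge C(m^{3/5}n^{4/5}+m^{4/5}n^{3/5})$ or $mn\le p^6$, then some subplane of order at most $4mn/T$ contains at least $T^2/(64mn)$ members of each of $P$ and $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Repeatedly delete points on fewer than $T/m$ lines, and lines with fewer than $T/n$ points. Fewer than $2T$ incidences are lost, so some $\alpha m$ points and $\beta n$ lines survive, with $\alpha,\beta>0$. By duality assume $\alpha\ge\beta$. This gives part 1, with $\Lambda=T^3/(\alpha m^2n^2)$.

In the first case of part 2 we have $\Lambda^2\ge T^6/(mn)^4\ge C^5\max\{T/m,T/n\}$. In the second, $4\alpha n/r\le4mn/T<(mn)^{1/3}\le p^2$. So Proposition \ref{prop:sub} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $F=\F_{p^2}$ and $mn>p^6$, take the whole plane as the only subplane and use \eqref{eq:vinh}. Otherwise put $T=CE$, noting that $E\ge(mn)^{2/3}+m+n$ for either choice of $E$.

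While at least $2T$ incidences remain, Lemma \ref{lem:prune} supplies a subplane $\Pi_i$ of order $q_i\le(mn)^{1/3}$. Let $P_i$ and $L_i$ consist of all remaining points and lines belonging to $\Pi_i$, and remove them. There are at most $64mn\min\{m,n\}/T^2$ steps.

A line not belonging to $\Pi_i$ contains at most one of its points, and dually. So each step removes at most $m+n$ incidences besides those between $P_i$ and $L_i$. The total of these is at most $128(mn)^2/T^2\le T$. Hence, in all cases,
\begin{equation}\label{eq:split}
I(P,L)=\sum_iI(P_i,L_i)+O(E).
\end{equation}
Now apply \eqref{eq:vinh} in each $\Pi_i$. By Cauchy--Schwarz and disjointness,
\begin{equation}\label{eq:cs}
\sum_i(q_i|P_i||L_i|)^{1/2}\le(mn)^{1/6}(mn)^{1/2}=(mn)^{2/3},
\end{equation}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anti}]
Use \eqref{eq:split}, and let $G$ be the subfield of order $q_i$. On a nonvertical line of $L_i$, the $x$-coordinate maps the points of $\Pi_i$ bijectively onto a $G$-subline $\Sigma\subseteq F\cup\{\infty\}$. We claim that
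\[|A\cap\Sigma|\le\max\{\lambda,|G|^{1/2}\}+1.\]
This is clear if $|G|<\lambda$. If $\infty\in\Sigma$ then $\Sigma=(aG+b)\cup\{\infty\}$ for some $a,b$, and the first antifield condition applies. If $\infty\notin\Sigma$, then $\Sigma$ meets each translate of $G$ at most twice, because three points lie on a unique $G$-subline. The second condition then applies.

Since $q_i\le n^{2/3}$ and vertical lines contribute at most $|P_i|$, we get $I(P_i,L_i)\le(\lambda+n^{1/3}+1)|L_i|+|P_i|$. Summing over $i$ proves both assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Theorem \ref{thm:main} gives the upper bound. For the lower bound, take $P_i,n_i$ attaining $\sigma(P)$, let $L_i$ be any $n_i$ lines of the $i$th subplane, and put $L=\bigcup L_i$. The $P_i$ are disjoint, so $I(P,L)\ge\sum I(P_i,L_i)\ge\sigma(P)-O(n^{4/3})$ by \eqref{eq:vinh} and the calculation \eqref{eq:cs}.
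\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sp}]
Following Elekes \cite{Elekes}, put $N=|A|$, $P=(A+A)\times(A\cdot A)$ and $L=\{y=a(x-b):a,b\in A\}$. Then $n=N^2\le m$ and $I(P,L)\ge N^3$. Suppose that $m\le\delta N^{9/4}$ for a small constant $\delta$. Lemma \ref{lem:prune} with $T=N^3/2$ gives a subplane $\Pi$, over a subfield $G$ with $|G|\le N^{5/4}$, containing $\gg N^{7/4}/\delta$ members of each of $P$ and $L$.

If the common point of the vertical lines were outside $\Pi$, at most one vertical line would belong to $\Pi$. This would give $|P\cap\Pi|\le|A+A|+|A\cdot A|\le2N^{5/4}$, which is false. The same applies to horizontal lines. Thus the points of $\Pi$ at infinity correspond to the slopes $cG\cup\{\infty\}$ for some $c$. So at most $N|A\cap cG|\le N^{7/4}$ lines of $L$ belong to $\Pi$, a contradiction.
\end{proof}

\subsection{The rest of this paper}
Section \ref{sec:lemmata} gives three lemmata on polynomials. Sections \ref{sec:frob} and \ref{sec:sub} prove Propositions \ref{prop:frob} and \ref{prop:sub}. Section \ref{sec:val} deduces Theorem \ref{thm:val} from Proposition \ref{prop:frob}.

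\section{Lemmata for proving Proposition \ref{prop:frob}}\label{sec:lemmata}

For $Q\in K[x,y,z]$, write $\deg Q$ for the total degree in $(x,y)$ and $\deg_zQ$ for the degree in $z$. For $\pi=(x_0,y_0)\in K^2$ put
\[\nu_\pi(Q)=\operatorname{ord}_{t=0}Q(x_0+t,y_0+zt,z)\in\{0,1,\dots,\infty\},\]
with $z$ an indeterminate. This is additive on products. The first two lemmata are forms of the tools in \cite{Lewko}.

\begin{lemma}[Interpolation]\label{lem:interp}
Let $(P,L)$ be as in Proposition \ref{prop:frob} and let $0<h\le r/2$. There is a nonzero squarefree $Q$ with $\deg Q\le2n/h$, $\deg_zQ<h$, and $\nu_\pi(Q)\ge r/2$ for all $\pi\in P$.
\end{lemma}

\begin{proof}
Put $d=\lfloor2n/h\rfloor$. The polynomials with the stated degrees form a space of dimension $\lceil h\rceil\binom{d+2}2>n(d+1)$. So a nonzero one satisfies $Q(x,ax+b,a)=0$ in $K[x]$ for every line $y=ax+b$ of $L$. Removing repeated factors preserves this.

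For $(x_0,y_0)\in P$, the coefficient of $t^j$ in $Q(x_0+t,y_0+zt,z)$ has degree less than $h+j$ in $z$. It vanishes at the slopes of the lines of $L$ through the point, of which there are at least $r$. It is therefore zero for $j\le r/2$.
\end{proof}

\begin{lemma}[Multiplicities]\label{lem:bezout}
If $Q,Q'\in K[x,y,z]$ are nonzero and coprime, then
\[\sum_{\pi\in K^2}\min\{\nu_\pi(Q),\nu_\pi(Q')\}\le\deg Q\cdot\deg Q'.\]
\end{lemma}

\begin{proof}
By Gauss's lemma $Q,Q'$ are coprime in $K(z)[x,y]$. If $\nu_\pi(Q),\nu_\pi(Q')\ge j$, then the local ring at $\pi$ modulo $(Q,Q')$ surjects onto $K(z)[t]/(t^j)$. So the intersection multiplicity at $\pi$ is at least $j$. Apply B\'ezout's theorem over $K(z)$.
\end{proof}

For a power $q$ of $p$ and $R\in K[u,v,z,w]$, put $\widehat R=R(x^q,y^q,z,y-zx)$. The substitution defining $\nu_\pi$ leaves $y-zx$ independent of $t$. Hence
\begin{equation}\label{eq:carry}
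R\text{ carries }\pi\iff\nu_\pi(\widehat R)>0\iff\nu_\pi(\widehat R)\ge q.
\end{equation}

\begin{lemma}[Frobenius coordinates]\label{lem:hat}
The map $R\mapsto\widehat R$ is a bijection from the polynomials with $\deg_wR<q$ onto $K[x^q,z,y-zx]$. If such an $R\ne0$ has bidegree $(k,e)$, then $\deg_z\widehat R=e$ and $qk\le\deg\widehat R\le qk+e$.
\end{lemma}

\begin{proof}
The elements $x^q,z,y-zx$ are algebraically independent, and $y^q=(y-zx)^q+z^qx^q$. So on all of $K[u,v,z,w]$ the map has the stated image, and its kernel is generated by $w^q+z^qu-v$. Division by this polynomial, which is monic in $w$, gives the bijection.

Write $R=\sum R_{ij}(u,v)z^iw^j$. Clearly $\deg_z\widehat R\le e$. The coefficient of $z^e$ in $\widehat R$ is $\sum_{i+j=e}R_{ij}(x^q,y^q)(-x)^j$, which is nonzero because the exponents $j$ occurring are distinct modulo $q$. Finally give $u,v,z,w$ the weights $q,q,0,1$. Each nonzero weighted homogeneous part of $R$ maps to a nonzero form of the same degree in $(x,y)$. So $\deg\widehat R$ is the weighted degree of $R$.
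\end{proof}

\section{Proof of Proposition \ref{prop:frob}}\label{sec:frob}

\subsection{Finding an inseparable factor}
Take $Q$ from Lemma \ref{lem:interp} with $h=r/2$, so that $\deg Q\le D:=4n/r$. In this subsection write $w=y-zx$. Then $K[x,y,z]=K[x,z,w]$, and $\deg$ is also the total degree in $(x,w)$.

Suppose an irreducible factor of $Q$ lies in $K[z,w]$ and has $\nu_\pi>0$ at $\pi=(x_0,y_0)$. It is then a scalar multiple of $w-y_0+zx_0$. This happens for at most $D=4m/s$ points $\pi\in P$, which we set aside.

Let $Q_1,Q_2,\dots$ be the irreducible factors of $Q$ outside $K[z,w]$, and let $d_i=\deg Q_i$. At each remaining point, $\sum_i\nu_\pi(Q_i)\ge r/2$. Write $Q_i=f_i(x^{q_i},z,w)$, with $q_i\in\{1,p,p^2,\dots\}$ maximal. Let $f_i'\neq0$ be the derivative of $f_i$ in its first variable, and put $Q_i^*=f_i'(x^{q_i},z,w)$. As a polynomial in $x,z,w$, this has smaller degree in $x$ than $Q_i$, so the two are coprime. Also $\deg Q_i^*\le d_i$. Since $(x_0+t)^{q_i}=x_0^{q_i}+t^{q_i}$, and differentiation lowers an order of vanishing by at most one,
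\[\nu_\pi(Q_i^*)\ge\nu_\pi(Q_i)-q_i.\]
For each remaining $\pi$ choose $i=i(\pi)$ maximising $\nu_\pi(Q_i)$. Then
\[\frac r2-q_i\le\min\{\nu_\pi(Q_i),\nu_\pi(Q_i^*)\}+\sum_{j\ne i}\min\{\nu_\pi(Q_i),\nu_\pi(Q_j)\}.\]
The right sides are nonnegative, and by Lemma \ref{lem:bezout} their sum over $\pi$ is at most $\sum_{i,j}d_id_j\le D^2$. So $q_{i(\pi)}<r/4$ for at most $4D^2/r=64m/\Lambda$ points.

At least $m/2$ points therefore have $\nu_\pi(Q_i)>0$ for some $i$ with $q_i\ge r/4$. As $\sum d_i\le D$, we can fix such an $i$ for which, writing $q=q_i$ and $d=d_i$, the set $P_1=\{\pi\in P:\nu_\pi(Q_i)>0\}$ satisfies
\begin{equation}\label{eq:P1}
|P_1|\ge\frac{md}{2D}=\frac{sd}8.
\end{equation}
Note that $r/4\le q\le d\le4n/r$.

\subsection{Bounding the degrees}
Write $Q_i=\widehat H$ with $\deg_wH<q$, and let $(k,e)$ be the bidegree of $H$. By the injectivity in Lemma \ref{lem:hat}, a proper factorisation of $H$ would give one of $Q_i$. So $H$ is irreducible. We have $f_i(u,z,w)=H(u,w^q+z^qu,z,w)$ and $f_i'\ne0$, so $(H_u,H_v)\ne(0,0)$ and $k\ge1$. Also $e\ge1$, since otherwise $Q_i\in K[x^q,y^q]$ would be a $q$th power. Lemma \ref{lem:hat} gives
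\[k\le\frac dq\le\frac{4n}{rq}\le\frac{16n}{r^2}=\frac{16s}\Lambda,\qquad e=\deg_zQ_i<\frac r2.\]

To improve the bound on $e$ we interpolate a second time. Lemma \ref{lem:interp} with $h=e$ gives $Q'$ with $\deg Q'\le2n/e$ and $\deg_zQ'<e$. The latter inequality makes $Q'$ coprime to $Q_i$. By \eqref{eq:carry}, both have $\nu_\pi\ge r/4$ on $P_1$. Lemma \ref{lem:bezout} and \eqref{eq:P1} now give
\[\frac{sd}8\cdot\frac r4\le d\cdot\frac{2n}e.\]
Thus $e\le64n/(rs)=64r/\Lambda$, which proves part 1.

\subsection{The sets $P_0$ and $L_0$}
By \eqref{eq:carry}, $H$ carries every point of $P_1$. Let $L_0$ be the set of lines of $L$ that it carries. By \eqref{eq:transfer}, $I(P_1,L\setminus L_0)\le kn\le4dn/r$. So at most $8dn/r^2=8sd/\Lambda$ points of $P_1$ lie on more than $r/2$ lines of $L\setminus L_0$. Let $P_0$ consist of the other points of $P_1$. Then $|P_0|\ge sd/16\ge sq/16$, which proves part 2.

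Let $R$ be as in part 3, and note that $r/5<q$. We first check that $Q_i\nmid\widehat R$. Suppose that $\widehat R=Q_iS$. The ring $K[x,y,z]$ is free over $K[x^q,z,y-zx]$ with basis $1,x,\dots,x^{q-1}$, so $S$ lies in the smaller ring. Write $S=\widehat{R'}$ with $\deg_wR'<q$. By Lemma \ref{lem:hat}, the degree of $HR'$ in $(z,w)$ is $\deg_zQ_i+\deg_zS=\deg_z\widehat R<q$. Injectivity gives $R=HR'$, a contradiction.

We may therefore apply Lemma \ref{lem:bezout} to $Q_i$ and $\widehat R$. By \eqref{eq:carry}, the number of points of $P_0$ carried by $R$ is at most
\[\frac{d\deg\widehat R}q\le d\Big(\frac s{100}+1\Big)\le\frac{sd}{64}\le\frac{|P_0|}4.\]
This proves part 3.\qed

\section{Proof of Proposition \ref{prop:sub}}\label{sec:sub}

\subsection{Structure of the proof}
Take $q,H,P_0,L_0$ from Proposition \ref{prop:frob}. Write $H=J(u,v,z^\theta,w^\theta)$ with $\theta\in\{1,p,p^2,\dots\}$ maximal, so that $\theta\le e<q$. Then $J$ is irreducible, $(J_u,J_v)\ne(0,0)$ and $(J_z,J_w)\ne(0,0)$.

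For any $R$ put $R^\flat=R(u,v,z^\theta,w^\theta)$. Taking $\theta$th powers is a bijection of $K$, so by the Nullstellensatz $H\mid R^\flat$ if and only if $J\mid R$.

For a line $y=ax+b$ of $L_0$ and a point $(x,y)$ of $P_0$ we have the identities
\begin{align}
J(u,a^qu+b^q,a^\theta,b^\theta)&=0\quad\text{in }K[u],\label{eq:line}\\
J(x^q,y^q,z,y^\theta-x^\theta z)&=0\quad\text{in }K[z].\label{eq:point}
\end{align}
Each says that $J$ vanishes on a line in $K^4$. Differentiating along these lines gives
\begin{equation}\label{eq:grad}
J_u=-a^qJ_v\ \text{ on the first},\qquad J_z=x^\theta J_w\ \text{ on the second}.
\end{equation}
For an incidence $(\pi,\ell)$ the two lines meet at $\iota(\pi,\ell)=(x^q,y^q,a^\theta,b^\theta)$.

We use three claims, which are proved after the proposition has been deduced.

\begin{claim}\label{cl:smooth}
Some $\ell_0\in L_0$ contains distinct points $\pi_0,\pi_1\in P_0$ such that $J_vJ_w\ne0$ at $\iota(\pi_0,\ell_0)$ and at $\iota(\pi_1,\ell_0)$.
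\end{claim}

If $\pi_0=(x_0,y_0)$ and $\ell_0$ is $y=a_0x+b_0$, change coordinates by $(x,y)\mapsto(x-x_0,y-a_0x-b_0)$. The corresponding change in the variables of $H$ is
\[(u,v,z,w)\mapsto(u-x_0^q,\ v-a_0^qu-b_0^q,\ z-a_0,\ w+x_0z-y_0).\]
It preserves bidegrees and all the properties above. So we may assume that $\pi_0=(0,0)$, that $\ell_0$ is $y=0$, and that $\pi_1=(x_1,0)$ with $x_1\ne0$.

Now $J(0)=0$ and $J_v(0)J_w(0)\ne0$. By the formal implicit function theorem there are power series $\Phi(u,z,w)$ and $\Psi(u,v,z)$, without constant terms, such that in $K[[u,v,z,w]]$
\begin{equation}\label{eq:implicit}
J=\text{unit}\cdot(v-\Phi)=\text{unit}\cdot(w-\Psi).
\end{equation}

\begin{claim}\label{cl:flat}
There are power series $\alpha,\beta,\xi,\eta$ with $\Phi=\alpha(z,w)u+\beta(z,w)$ and $\Psi=\eta(u,v)-\xi(u,v)z$.
\end{claim}

\begin{claim}\label{cl:bilinear}
We have $J=M_2-zM_1-wM_0$, where $M_0,M_1,M_2\in K[u,v]$ are linearly independent and have degree at most one.
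\end{claim}

\subsection{Proof of Proposition \ref{prop:sub}, assuming the claims}
Let $\mu$ be the projective transformation $(u:v:1)\mapsto(M_1:M_2:M_0)$, and let $\Fr_q$ raise coordinates to the $q$th power. By \eqref{eq:point} and \eqref{eq:line}, $\mu$ sends $\Fr_q(\pi)$ to $\Fr_\theta(\pi)$ for $\pi\in P_0$, and $\Fr_q(\ell)$ to $\Fr_\theta(\ell)$ for $\ell\in L_0$. So the collineation $\phi=\Fr_\theta^{-1}\circ\mu\circ\Fr_q$ fixes every member of $P_0$ and $L_0$. In any homogeneous coordinates, $\phi$ is $\Fr_{q/\theta}$ followed by a projective transformation.

If a line contains $j$ points of $P$ then $j(r-1)\le n$, so $j\le2rs/\Lambda<|P_0|/3$. Thus no three lines cover $P_0$, and we can choose four of its points with no three collinear. Use coordinates in which they form the standard frame. Both $\phi$ and $\Fr_{q/\theta}$ fix the frame, so $\phi=\Fr_{q/\theta}$.

The frame consists of points of the original plane $\PP^2(F)$, so the new coordinates differ from the original ones by an element of $\mathrm{PGL}_3(F)$. Hence every member of $P_0$ and $L_0$ is defined, in the new coordinates, over $G=F\cap\F_{q/\theta}$. They therefore belong to a subplane of order $|G|\le q\le4n/r$.

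We know that $|P_0|\ge rs/64$. Each line contains at most $q+1\le2q$ points of the subplane, so
\[|L_0|\ge\frac{qs}{16}\cdot\frac r2\cdot\frac1{2q}=\frac{rs}{64},\]
as required.\qed

\subsection{Proof of Claim \ref{cl:smooth}}
Let $R$ be the product of a nonzero member of $\{J_u,J_v\}$ and a nonzero member of $\{J_z,J_w\}$. Then $J\nmid R$, and $R^\flat$ has bidegree at most $(2k,2e)$. By part 3 of Proposition \ref{prop:frob}, at least $3|P_0|/4$ points $\pi\in P_0$ are not carried by $R^\flat$.

For each such $\pi$, we have $R(\iota(\pi,\ell))\ne0$ for at least $r/2-2e\ge r/4$ lines $\ell\in L_0$ through $\pi$. By \eqref{eq:grad}, $J_vJ_w\ne0$ at these incidences. Their number is at least
\[\frac34\cdot\frac{rs}{64}\cdot\frac r4=\frac{3\Lambda n}{1024}>n,\]
so two of them share a line.\qed

\subsection{Proof of Claim \ref{cl:flat}}
We detect lines by auxiliary polynomials, much as Guth and Katz \cite{GK} use the flecnode polynomial. Define $R_j$ and $S_j$ by
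\[J(u+tJ_v,v-tJ_u,z,w)=\sum_jR_jt^j,\qquad J(u,v,z+tJ_w,w-tJ_z)=\sum_jS_jt^j,\]
where the derivatives are evaluated at $(u,v,z,w)$. Both vanish for $j>\max\{k,e\}$, and $R_j^\flat,S_j^\flat$ have bidegree at most $((j+1)k,(j+1)e)$.

By \eqref{eq:grad}, at a point of the line in \eqref{eq:line} the displacement $t(J_v,-J_u,0,0)$ stays on that line. So $R_j^\flat$ carries every line of $L_0$. Likewise $S_j^\flat$ carries every point of $P_0$. Suppose that
\begin{equation}\label{eq:small}
(j+1)k\le s/100,\qquad(j+1)e\le r/5.
\end{equation}
Then $R_j^\flat$ also carries every point of $P_0$, by \eqref{eq:transfer}. Part 3 of Proposition \ref{prop:frob} shows that $J$ divides $R_j$ and $S_j$.

Put $\beta=\Phi(0,z,w)$ and $\alpha=\Phi_u(0,z,w)=-(J_u/J_v)(0,\beta,z,w)$. By \eqref{eq:implicit}, the assertion about $\Phi$ will follow from
\begin{equation}\label{eq:ruled}
J(u,\alpha u+\beta,z,w)=0.
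\end{equation}

\paragraph{Case (a).} Here $\max\{k,e\}\le64\max\{r,s\}/\Lambda\le64\Lambda/C$. For $j\le\max\{k,e\}$ we thus have $j+1\le128\Lambda/C$, so $(j+1)k\le2048s/C$ and $(j+1)e\le8192r/C$. Hence \eqref{eq:small} holds, and $J$ divides every $R_j$. Evaluating the definition of the $R_j$ at $(0,\beta,z,w)$, where $J_v$ is a unit, gives \eqref{eq:ruled}.

\paragraph{Case (b).} Here $1<q<p^2$, so $q=p$. Part 1 of Proposition \ref{prop:frob} then gives $k,e<p$. Condition \eqref{eq:small} holds for $j=2$, so $J\mid R_2$. Differentiating $J(u,\Phi,z,w)=0$ twice gives $J_v^3\Phi_{uu}=-2R_2=0$ on $v=\Phi$. Therefore $\Phi\equiv\alpha u+\beta\pmod{u^p}$. The left side of \eqref{eq:ruled} is thus divisible by $u^p$. It has degree at most $k<p$ in $u$, so it is zero.

\medskip
In both cases the same argument, with $S_j$ in place of $R_j$ and $(z,w)$ in place of $(u,v)$, gives the assertion about $\Psi$.\qed

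\subsection{Proof of Claim \ref{cl:bilinear}}
This is a formal version of the fundamental theorem of projective geometry. We first show that $(u,v)\mapsto(\xi,\eta)$ is invertible.

For $\ell_0$ and $\pi_0$, identities \eqref{eq:line} and \eqref{eq:point} read $J(u,0,0,0)=0$ and $J(0,0,z,0)=0$. With \eqref{eq:implicit} they give
\[\beta(z,0)=0,\qquad\eta(u,0)=0,\qquad\xi(0,0)=0.\]
Implicit differentiation gives $\beta_w(0)\ne0$, $\eta_v(0)\ne0$ and
\[\xi(u,0)=\frac{J_z}{J_w}(u,0,0,0)=\frac{\Phi_z}{\Phi_w}(u,0,0)=\frac{\alpha_z(0)u}{\alpha_w(0)u+\beta_w(0)}.\]
By \eqref{eq:grad} and Claim \ref{cl:smooth}, $J_z=x_1^\theta J_w\ne0$ at $(x_1^q,0,0,0)$. So the polynomial $J_z(u,0,0,0)$ is nonzero. Hence $\alpha_z(0)\ne0$, and so $\xi_u(0)\ne0$. As $\eta_u(0)=0$, the Jacobian of $(\xi,\eta)$ at the origin is invertible. Let $(U(X,Y),V(X,Y))$ be the formal inverse, with linear part $(U_1,V_1)$.

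By Claim \ref{cl:flat}, $J(U,V,z,Y-zX)=0$. Substituting $Y=zX+w$ and using \eqref{eq:implicit}, we obtain in $K[[X,z,w]]$
\begin{equation}\label{eq:collin}
V(X,zX+w)=\alpha(z,w)\,U(X,zX+w)+\beta(z,w).
\end{equation}
Setting $w=0$ gives $V(X,zX)=\alpha(z,0)U(X,zX)$. The terms linear in $X$ give the same identity for $U_1,V_1$. The substitution $Y=zX$ is injective on power series, so $UV_1=VU_1$. The independent linear forms $U_1,V_1$ are nonassociate primes of $K[[X,Y]]$. Hence
\[(U,V)=(U_1/g,V_1/g)\]
for a power series $g$ with $g(0)=1$.

Now \eqref{eq:collin} says that $\beta(z,w)\,g(X,zX+w)=(V_1-\alpha U_1)(X,zX+w)$. The right side has degree at most one in $X$. Since $\beta\ne0$, so does $g(X,zX+w)$. Setting $w=0$ shows that $g$ has no homogeneous part of degree two or more.

Thus $(U,V)$ is a projective transformation, and so is its inverse. That is, $\xi=M_1/M_0$ and $\eta=M_2/M_0$ for linearly independent $M_i$ of degree at most one, with $M_0(0)\ne0$. The polynomial
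\[M=M_2-zM_1-wM_0=M_0(\Psi-w)\]
is a multiple of $J$ in $K[[u,v,z,w]]$. By faithful flatness of completion, it is a multiple of $J$ in the local ring at the origin. Since $J$ is irreducible and $J(0)=0$, it follows that $J\mid M$ as polynomials. But $M$ is irreducible, as it has degree one in $(z,w)$ and the $M_i$ have no common factor. So $J$ is a scalar multiple of $M$.\qed

\section{Proof of Theorem \ref{thm:val}}\label{sec:val}

For a valued field we replace Proposition \ref{prop:sub} by a bound on the roots of a lacunary polynomial.

\begin{lemma}\label{lem:roots}
Let $F$ be as in Theorem \ref{thm:val}, let $q$ be a power of $p$, and let $1\le e<q$. If $A,B\in K[z]$ have degree at most $e$ and are not both zero, then $f=A+z^qB$ has at most $2\kappa e$ distinct roots in $F$.
\end{lemma}

\begin{proof}
Let $S$ be the set of these roots. We may assume $|S|\ge2$. Extend the valuation to $K$ and write it multiplicatively. Choose $z_0\in S$ and a nonzero $\rho\in S-S$, with $|\rho|$ minimal, such that the ball $|z-z_0|\le|\rho|$ contains more than half of $S$. The substitution $z\mapsto z_0+\rho z$ preserves the form of $f$, so assume $z_0=0$ and $\rho=1$.

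Every fibre of the reduction map $S\to\PP^1(\F_\kappa)$ now has size at most $|S|/2$. For the fibre over $\infty$ this follows from the choice of ball, and for the others from minimality.

Scale $f$ to have integral coefficients and nonzero reduction $\bar f=\bar A+z^q\bar B$. Regard $f$ and $\bar f$ as binary forms of degree $q+e$. Factorising $f$ into primitive linear forms shows that the fibre over $c$ has size at most the multiplicity $\omega(c)$ of $c$ as a root of $\bar f$. For finite $c$,
\[\bar f=(\bar A+c^q\bar B)+(z-c)^q\bar B,\]
so $\omega(c)\le e$ or $\omega(c)\ge q$. The same alternative holds for $\omega(\infty)=q+e-\deg\bar f$. Since $q+e<2q$, at most one of the $\kappa+1$ points $c$ has $\omega(c)\ge q$. Hence $|S|\le|S|/2+\kappa e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:val}]
Suppose that $I(P,L)\ge2T$, where $T=C(\kappa^{1/3}(mn)^{2/3}+m+n)$. Part 1 of Lemma \ref{lem:prune} gives a rich configuration with $\Lambda\ge C^3\kappa$. As $F$ is infinite, the coordinates for Proposition \ref{prop:frob} can be chosen over $F$.

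One of $H_u,H_v$ is nonzero, and so is not divisible by $H$. By part 3 of the proposition it fails to carry some $(x,y)\in P_0$. Thus
\[A(z)=H_u(x^q,y^q,z,y-zx),\qquad B(z)=H_v(x^q,y^q,z,y-zx)\]
have degree at most $e$ and are not both zero. For each line of $L_0$ through this point, with slope $a$ and intercept $b$, differentiating $H(u,a^qu+b^q,a,b)=0$ at $u=x^q$ gives $A(a)+a^qB(a)=0$. There are at least $r/2$ such slopes, all in $F$. By Lemma \ref{lem:roots},
\[\frac r2\le2\kappa e\le\frac{128\kappa r}\Lambda,\]
which contradicts $\Lambda\ge C^3\kappa$.
\end{proof}

\end{document}
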